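\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\LC}{\mathcal{F}_{\mathrm{lc}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal Quantitative Correlation Inequalities\\ via Replica Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

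\begin{document}
\maketitle

\begin{abstract}
De, Nadimpalli and Servedio proved quantitative forms of several correlation inequalities. Each bounds a covariance from below by a constant times $a/\log^2(e/a)$, where $a$ is the inner product of the lowest nontrivial spectral components of the two functions. We replace this by the optimal $a/\log(e/a)$.
\begin{itemize}
\item Our main result is the optimal quantitative Gaussian Correlation Inequality. Any two symmetric convex sets in $\R^n$ have Gaussian covariance $\Omega(a/\log(e/a))$, where $a$ is the inner product of their degree-2 Hermite coefficients. The bound is tight already for $n=1$, and it extends to even quasiconcave functions and to even convex functions. The proof couples many copies of the two sets through a Hadamard matrix and analyzes the resulting system with a dimension-free Harnack inequality.
\item By a separate and shorter argument, we prove Talagrand's correlation inequality for square-integrable monotone functions under an arbitrary product measure, with a constant that does not depend on the measure.
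\end{itemize}
\end{abstract}

\section{Introduction}

A correlation inequality asserts that $\Cov(f,g):=\E[fg]-\E[f]\E[g]$ is non-negative for all $f,g$ in some class. The Harris--Kleitman inequality \cite{Har,Kle} does this for monotone functions under a product measure. Royen's Gaussian Correlation Inequality (GCI) \cite{Roy} does it for indicators of origin-symmetric convex sets under the standard Gaussian measure $\gamma$. This paper concerns the size of the covariance in these two settings.

\subsection{Quantitative Correlation Inequalities}

The model result is due to Talagrand \cite{Tal}. For $x\in(0,1]$ let
\[
\Psi(x):=\frac{x}{\log(e/x)},\qquad \Phi(x):=\min\Big\{x,\frac{x}{\log^2(1/x)}\Big\},
\]
and let $\Psi(0)=\Phi(0)=0$. Talagrand showed that monotone $f,g:\{0,1\}^n\to\{0,1\}$ satisfy $\Cov(f,g)\ge\Psi(W_1(f,g))/C$ under the uniform measure, where $W_1$ is the inner product of the degree-1 Fourier coefficients. He also showed that the logarithm is necessary. Keller \cite{Kel} treated bounded functions on the $p$-biased cube, at the cost of a factor equal to the binary entropy $H(p)$. Keller, Mossel and Sen \cite{KMS} treated monotone functions on Gaussian space. Sharper bounds on the uniform cube hold under additional symmetry or structure \cite{KKM,Eld,CC}.

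The closest work to ours is that of De, Nadimpalli and Servedio \cite{DNS}. They showed that monotonicity of the correlation along a noise semigroup implies, by itself, a bound of this type with $\Phi$ in place of $\Psi$. Their central application is a quantitative GCI. Write $\widetilde f(\alpha)$ for the Hermite coefficients of $f$, and put
\[
W_2(f,g):=\sum_{|\alpha|=2}\widetilde f(\alpha)\widetilde g(\alpha).
\]
They proved that symmetric convex sets $K,L\subseteq\R^n$ satisfy
\begin{equation}\label{eq:dns}
\gamma(K\cap L)-\gamma(K)\gamma(L)\ \ge\ \tfrac1C\,\Phi\big(W_2(K,L)\big),
\end{equation}
and they gave examples in which the left side is $O(\Psi(W_2))$. This leaves a gap of one logarithmic factor.

To our knowledge, \eqref{eq:dns} has remained the best bound in terms of $W_2$. Later work strengthened the GCI in other directions. Nakamura and Tsuji \cite{NT} extended it to centered convex sets and found the equality cases. Milman, Nakamura and Tsuji \cite{MNT} proved that $\gamma(K)\gamma(L)\le\gamma(K\cap L)\gamma(K+L)$. The latter gives no gain over the GCI when $K+L=\R^n$, as happens for two non-parallel slabs.

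\subsection{Our Contributions}

We close the gap. Recall that a function is \emph{quasiconcave} if its upper level sets are convex.

\begin{theorem}[Optimal quantitative GCI]\label{thm:main}
There is a universal constant $C$ such that, for every $n$ and all even quasiconcave $f,g:\R^n\to\R$ with $\|f\|_{L^2(\gamma)},\|g\|_{L^2(\gamma)}\le1$, we have $W_2(f,g)\in[0,1]$ and
\[
\Cov(f,g)\ \ge\ \tfrac1C\,\Psi\big(W_2(f,g)\big).
\]
In particular, \eqref{eq:dns} holds with $\Psi$ in place of $\Phi$.
\end{theorem}

Applied to $-f$ and $-g$, the theorem also covers even convex functions. It therefore improves the quantitative form of Hu's inequality \cite{Hu} given in \cite{DNS}. Section~\ref{sec:tight} shows that $\Psi$ is optimal up to the constant.

Our second result concerns an arbitrary product measure. Here $W_1(f,g):=\sum_i\la f^{=\{i\}},g^{=\{i\}}\ra$ is the inner product of the first levels of the Efron--Stein decompositions.

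\begin{theorem}[Talagrand's inequality for all product measures]\label{thm:product}
Let $\pi$ be a product of Borel probability measures on subsets of $\R$. If $f,g$ are nondecreasing in each coordinate and $\|f\|_{L^2(\pi)},\|g\|_{L^2(\pi)}\le1$, then $W_1(f,g)\in[0,1]$ and
\[
\Cov(f,g)\ \ge\ \tfrac1{106}\,\Psi\big(W_1(f,g)\big).
\]
\end{theorem}

Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lcc@{}}
\toprule
Setting & Earlier bound & This paper\\ \midrule
Symmetric convex sets, Gaussian & $\Phi(W_2)$ \cite{DNS} & $\Psi(W_2)$\\
Even quasiconcave or convex functions, Gaussian & $\Phi(W_2)$ \cite{DNS} & $\Psi(W_2)$\\
Monotone, $p$-biased cube & $H(p)\Psi(W_1)$ \cite{Kel}, $\Phi(W_1)$ \cite{DNS} & $\Psi(W_1)$\\
Monotone, finite products and $[0,1]^n$ & $\Phi(W_1)$ \cite{DNS} & $\Psi(W_1)$\\ \bottomrule
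\end{tabular}
\caption{Lower bounds on the covariance, up to universal constants.}\label{tab}
\end{table}

\subsection{The Approach}

The abstract theorem of \cite{DNS} cannot be improved under its own hypotheses (Claim~\ref{claim:abstract}), so we must use more than monotonicity for the single pair $f,g$. Let $\U_\rho$ be the Ornstein--Uhlenbeck operator. For even log-concave $f,g$ with values in $[0,1]$, put
\[
q(\rho):=\frac{\la f,\U_\rho g\ra}{\E[f]\E[g]},\qquad \Lambda:=\log q(1),\qquad \ell\asymp\log\frac{e}{W_2(f,g)}.
\]
We want to show that $q''(0)=O(\ell\Lambda)$. For $\Lambda\le1$, monotonicity gives $0\le q-1\le O(\Lambda)$ on $[-1,1]$, and this yields only $q''(0)=O(\ell^2\Lambda)$. We show that near the origin $q-1$ is smaller by a further factor $\ell$.

\medskip\noindent\textbf{Step 1: Replicas.} Take $N$ copies of $f$ and $N$ copies of $g$. Give each of the $N^2$ pairs a correlation $\pm\beta$, with signs from a Hadamard matrix and $\beta\le1/(2N)$. A doubling argument shows that the normalized logarithmic correlation of the whole system is at most $2N\Lambda$. The rotation by $45^\circ$ used here is a classical device. It was applied to Gaussian correlation in \cite{SSZ}, and it underlies the inverse Brascamp--Lieb approach to the GCI \cite{Mil,NT}.

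\medskip\noindent\textbf{Step 2: Decoupling.} When $N\le\ell$ and $N\beta^2\ell$ is a small constant, we show that each of the $N^2$ pairs contributes a constant fraction of $q(\beta)-1$. Together with Step~1, this gives $q(\beta)-1=O(\Lambda/N)$ up to a negligible error. The difficulty is that $q(\beta)-1$ may be exponentially small in $\ell$, so the effect of the other replicas must be controlled multiplicatively. We do this with a Harnack inequality deduced from Royen's theorem.

\medskip\noindent\textbf{Step 3: An extremal bound.} Varying $N$ gives $q(x)-1=O(\Lambda(1/\ell+\ell x^2))$, again up to a negligible error. As in \cite{DNS}, we finish with complex analysis, here in the form of a weighted Bernstein inequality.

\subsection{Organization}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:extremal} proves the extremal bound, and Section~\ref{sec:harnack} proves the Harnack inequality. Section~\ref{sec:gauss} proves Theorem~\ref{thm:main} and shows that it is tight. Section~\ref{sec:product} proves Theorem~\ref{thm:product}. Two routine estimates and Claim~\ref{claim:abstract} are proved in the appendices.

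\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $c,C$ denote positive universal constants that may change from line to line. We write $|\cdot|$ for the Euclidean norm of a vector or a tensor, and $\|\cdot\|_{\mathrm{op}}$ for the operator norm.

\subsection{Gaussian Noise and Log-Concave Functions}

Unless another measure is named, expectations and inner products refer to the standard Gaussian measure. Let
\[
\U_\rho F(x):=\E_z\big[F(\rho x+\sqrt{1-\rho^2}\,z)\big].
\]
Then $\la F,\U_\rho G\ra=\sum_k\rho^k\la F^{=k},G^{=k}\ra$, where $F^{=k}$ is the degree-$k$ Hermite component. Jointly Gaussian standard vectors are \emph{$\rho$-correlated} if their cross-covariance is $\rho I$. Throughout,
\[
r:=1/\sqrt2,\qquad F^\circ:=\U_rF .
\]

Let $\LC$ be the class of even log-concave functions with values in $[0,1]$ and positive expectation, on Euclidean spaces of any dimension. By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are log-concave. In particular, $\LC$ is preserved by $\U_\rho$ and by conditional expectations of centered Gaussian vectors.

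\begin{theorem}[Royen \cite{Roy}; see also \cite{LM,DNS}]\label{thm:royen}
If $F,G:\R^n\to[0,\infty)$ are bounded, even and log-concave, then $\rho\mapsto\la F,\U_\rho G\ra$ is nondecreasing on $[0,1]$.
\end{theorem}

The statement for functions follows from the one for sets by integrating over level sets. By ``the GCI'' we will mean the consequence that $\E[F(X)G(Y)]\ge\E[F(X)]\E[G(Y)]$ for such $F,G$ and any centered jointly Gaussian $X,Y$.

\begin{fact}[\cite{BGL,AS}]\label{fact:conc}
Let $\omega$ be a probability measure with a log-concave density with respect to $\gamma$. For locally Lipschitz $\phi$ and real $k\ge2$,
\[
\Var_\omega(\phi)\le\E_\omega|\nabla\phi|^2,\qquad \|\phi-\E_\omega\phi\|_{L^k(\omega)}\le\sqrt k\,\|\nabla\phi\|_{L^k(\omega)}.
\]
\end{fact}

The first inequality is the Poincar\'e inequality. If $\omega$ and $u$ are even, then $\nabla u$ has mean zero, and so
\begin{equation}\label{eq:evenP}
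\E_\omega|\nabla u|^2\le\E_\omega|\nabla^2u|^2 .
\end{equation}
The next two dimension-free estimates are proved in Appendix~\ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
Let $G\in\LC$, $0\le t\le r$ and $v:=-\log\U_tG$. Then, pointwise,
\[
0\preceq\nabla^2v\preceq2t^2I,\qquad|\nabla^2v|^2\le32t^4v,\qquad|\nabla^3v|^2\le512t^6v .
\]
Moreover, $\|G^{=2}\|_2^2\le4\,\E[G]^2\log(1/\E[G])$.
\end{lemma}

\begin{lemma}\label{lem:deriv}
If $F,G:\R^n\to[0,1]$ are measurable and $0\le\tau<1/2$, then
\[
\big|\partial_\tau\la F,\U_\tau G\ra\big|\le3\,\E[F]\sqrt{\log(e/\E[F])}.
\]
\end{lemma}

\subsection{Complex Analysis}

We use the two-constants theorem \cite{Ran} on the upper half of the unit disk. The harmonic measure of the semicircle at $z$ is $\frac2\pi\arg\frac{1+z}{1-z}\le\frac4\pi\arctan|z|\le2|z|$, which gives the following.

\begin{fact}\label{fact:two}
Let $\psi$ be continuous on the closed upper half-disk and holomorphic inside it. If $|\psi|\le1$ on $[-1,1]$ and $|\psi|\le M$ on the semicircle, where $M\ge1$, then $|\psi(z)|\le M^{2|z|}$.
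\end{fact}

\section{An Extremal Bound for Power Series with Controlled Growth}\label{sec:extremal}

The following is a variant of Bernstein's inequality that tolerates quadratic growth away from the origin.

\begin{lemma}\label{lem:extremal}
Let $\ell\ge2$ and $B\ge e^{-9\ell}$. Suppose that $\phi(z)=\sum_kc_kz^k$ satisfies $\sum_k|c_k|\le e^\ell$, and that $|\phi(x)|\le B(1+\ell^2x^2)$ for all $x\in[-1,1]$. Then $|c_2|\le4e^{20}\ell^2B$.
\end{lemma}

\begin{proof}
Let $\psi(z):=\phi(z)/\big(B(1-i\ell z)^2\big)$. We have $|1-i\ell z|\ge1$ in the upper half-plane, and $|1-i\ell x|^2=1+\ell^2x^2$ for real $x$. So Fact~\ref{fact:two} applies with $M=e^{10\ell}$, and it gives $|\phi|\le4e^{20}B$ on the upper half of the circle $|z|=1/\ell$. The same argument for $\phi(-z)$ handles the lower half. Now apply Cauchy's estimate on this circle.
\end{proof}

Some extra information of this kind is necessary, as the next claim shows. It is proved in Appendix~\ref{app:abstract}.

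\begin{claim}\label{claim:abstract}
For every $d\ge1$ there are $f,g\in L^2(\R,\gamma)$ of norm at most $1$ such that $\la f,\U_\rho f\ra$, $\la g,\U_\rho g\ra$ and $\la f,\U_\rho g\ra$ are nondecreasing on $[0,1]$, while
\[
\la f^{=1},g^{=1}\ra=36^{-d}\qquad\text{and}\qquad\Cov(f,g)=36^{-d}/(d+1)^2 .
\]
\end{claim}

\section{A Harnack Inequality for Gaussian Correlation}\label{sec:harnack}

In this section we show that a slowly varying weight on auxiliary variables changes the derivative of a correlation by at most a constant factor, apart from an exponentially small error. The weight need not be log-concave.

\begin{definition}
Let $\omega$ be an even probability measure on $\R^d$ with a log-concave density with respect to $\gamma$.
\begin{itemize}
\item An even $u\in C^2(\R^d)$ is \emph{$\delta$-flat for $\omega$} if $\|\nabla^2u\|_{\mathrm{op}}\le\delta$ everywhere and $\E_\omega|\nabla u|^2\le\delta$.
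\item A function $\kappa\in L^2(\omega)$ is \emph{admissible} if $\E_\omega[h\kappa]\ge0$ for every bounded even $h>0$ such that $h(s)e^{-|s|^2/2}$ is log-concave.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:harnack}
If $\kappa$ is admissible, $u$ is $\delta$-flat for $\omega$, and $\delta$ is at most a small universal constant, then
\[
\left|\frac{\E_\omega[e^u\kappa]}{\E_\omega[e^u]}-\E_\omega[\kappa]\right|\le\frac12\E_\omega[\kappa]+Ce^{-c/\delta}\|\kappa\|_{L^2(\omega)} .
\]
\end{lemma}

\begin{proof}
All expectations and norms in this proof refer to $\omega$. Taking $h=1$ shows that $\E[\kappa]\ge0$. We may assume that $\E[u]=0$. Since $|\nabla u|$ is $\delta$-Lipschitz, two applications of Fact~\ref{fact:conc} give, for $k\ge2$,
\[
\|\nabla u\|_k\le\sqrt\delta+\delta\sqrt k,\qquad\|u\|_k\le\sqrt{\delta k}+\delta k .
\]
Expanding the exponential shows that $1\le\E[e^u]\le\E[e^{4|u|}]\le3/2$ for small $\delta$. Put $\eps:=1/20$ and
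\[
\cG:=\{x:\ |u(x)|\le\eps,\ |\nabla u(x)|\le\eps\}.
\]
For $k=\eps^2/(36\delta)$ both norms above are at most $\eps/3$. Markov's inequality then gives $\omega(\cG^c)\le2\cdot3^{-k}$.

Let $\chi:=e^u-1$. On $\cG$ we have $|\chi|\le2\eps$, $|\nabla\chi|\le2\eps$ and $e^u\le2$. For $x,y\in\cG$, the difference $\Delta:=u(x)-u(y)$ satisfies $|\Delta|\le2\eps\min\{1,|x-y|\}$. Hence
\begin{align}
\big|\chi(x)-\chi(y)-\la\nabla\chi(y),x-y\ra\big|
&\le e^{u(y)}\Big(|e^\Delta-1-\Delta|+\big|\Delta-\la\nabla u(y),x-y\ra\big|\Big)\notag\\
&\le2\big(4\eps^2+\delta/2\big)|x-y|^2\le\eps|x-y|^2 .\label{eq:taylor}
\end{align}

Fix a sign $\sigma\in\{\pm1\}$. We extend $\sigma\chi$ from $\cG$ to $\R^d$ by the usual envelope of paraboloids:
\[
\phi(x):=\max\Big\{-2\eps,\ \sup_{y\in\cG}\big[\sigma\chi(y)+\sigma\la\nabla\chi(y),x-y\ra-\eps|x-y|^2\big]\Big\}.
\]
By \eqref{eq:taylor}, $\phi=\sigma\chi$ on $\cG$. Also $\phi$ is even, $-2\eps\le\phi\le3\eps$, and $\phi+\eps|x|^2$ is convex.

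Let $h:=5\eps-\phi$, so that $2\eps\le h\le7\eps$. For each $x_0$ there is a vector $w$ with $h(x)\le h(x_0)+\la w,x-x_0\ra+\eps|x-x_0|^2$ for all $x$. By concavity of the logarithm,
\[
\log h(x)\le\log h(x_0)+\frac{\la w,x-x_0\ra}{h(x_0)}+\frac12|x-x_0|^2 .
\]
Thus $\log h-|x|^2/2$ has a supporting affine function from above at every point, and so it is concave. Admissibility gives $\E[h\kappa]\ge0$, that is, $\E[\phi\kappa]\le\frac14\E[\kappa]$.

Finally, $|\sigma\chi-\phi|\le(e^u+2)\mathbf 1_{\cG^c}$. By H\"older's inequality,
\[
\sigma\,\E[\chi\kappa]\le\tfrac14\E[\kappa]+\|e^u+2\|_4\,\omega(\cG^c)^{1/4}\|\kappa\|_2\le\tfrac14\E[\kappa]+Ce^{-c/\delta}\|\kappa\|_2 .
\]
This holds for both signs. The lemma follows because $\E[e^u\kappa]=\E[\kappa]+\E[\chi\kappa]$ and $1\le\E[e^u]\le3/2$.
\end{proof}

Royen's theorem supplies admissible functions, and this gives the form that we will use.

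\begin{theorem}[Harnack inequality]\label{thm:harnack}
There are universal constants $c_0,\delta_0>0$ with the following property. Let $A(s,\xi)$, $m(s)$ and $G(\xi)$ belong to $\LC$, where $s\in\R^d$ and $\xi\in\R^n$. Assume that $m>0$ and $\E_\xi[A(s,\xi)]\le m(s)$. Let $\omega$ be the probability measure proportional to $m\,d\gamma$. For $0\le\tau<1/2$, define
\[
I(u):=\frac{\partial_\tau\,\E_{s,\xi}\big[e^{u(s)}A(s,\xi)\,\U_\tau G(\xi)\big]}{\E_s\big[e^{u(s)}m(s)\big]} .
\]
Then $I(0)\ge0$. If $u$ is $\delta$-flat for $\omega$ with $\delta\le\delta_0$, then
\[
|I(u)-I(0)|\le\tfrac12I(0)+e^{-c_0/\delta}\log(e/\E[m]).
\]
\end{theorem}

\begin{proof}
Put $\kappa(s):=\partial_\tau\la A(s,\cdot),\U_\tau G\ra/m(s)$. Lemma~\ref{lem:deriv} justifies differentiating under $\E_s$, so $I(u)=\E_\omega[e^u\kappa]/\E_\omega[e^u]$. Since $x\sqrt{\log(e/x)}$ increases on $(0,1]$, the same lemma gives $\kappa^2\le9\log(e/m)$. By Jensen's inequality, $\E_\omega[\kappa^2]\le9\log(e/\E[m])$.

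Let $h$ be as in the definition of admissibility, and let $A_h(\xi):=\E_s[h(s)A(s,\xi)]$. Up to a constant, this is the Lebesgue marginal of the even log-concave function $h(s)e^{-|s|^2/2}A(s,\xi)$. So $A_h$ is bounded, even and log-concave. By Theorem~\ref{thm:royen},
\[
\E_\omega[h\kappa]=\partial_\tau\la A_h,\U_\tau G\ra/\E[m]\ge0 .
\]
Thus $\kappa$ is admissible. Apply Lemma~\ref{lem:harnack}, and choose $c_0,\delta_0$ small enough to absorb the constants.
\end{proof}

\section{Optimal Correlation Inequalities over Gaussian Space}\label{sec:gauss}

In Sections~\ref{sec:replica}--\ref{sec:gci} we fix $f,g\in\LC$ on $\R^n$ and write
\[
p:=\E[f],\qquad p':=\E[g],\qquad q(\rho):=\frac{\la f,\U_\rho g\ra}{pp'},\qquad\Lambda:=\log q(1).
\]
The function $q$ is an even power series with $q(0)=1$, and it is nondecreasing on $[0,1]$. Its quadratic coefficient is $W_2(f,g)/(pp')$, so $W_2(f,g)\ge0$.

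\subsection{Replicas Coupled through a Hadamard Matrix}\label{sec:replica}

Let $M$ be an $N\times N'$ matrix with $\|M\|_{\mathrm{op}}\le1$. Consider jointly Gaussian standard vectors $X_i,Y_j\in\R^n$ such that the $X_i$ are independent, the $Y_j$ are independent, and $X_i,Y_j$ are $M_{ij}$-correlated. Define
\[
Z(M):=\E\Big[\prod_i\frac{f(X_i)}{p}\prod_j\frac{g(Y_j)}{p'}\Big].
\]
Changing the sign of a column does not change $Z$, since $g$ is even. Deleting rows or columns does not increase $Z$, by the GCI.

For $N$ a power of two, the Hadamard matrix $H_N$ is defined by $H_1=(1)$ and $H_{2N}=\left(\begin{smallmatrix}H_N&H_N\\H_N&-H_N\end{smallmatrix}\right)$.

\begin{proposition}\label{prop:replica}
For $0\le\rho\le1$ and $N$ a power of two, $Z\big(\frac{\rho}{2N}H_N\big)\le e^{2N\Lambda}$.
\end{proposition}

\begin{proof}
Split the columns of a matrix $M$ into two classes. Let $M_+$ be $M$ with the second class replaced by zeros, and let $M_-:=M-M_+$. We claim that
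\begin{equation}\label{eq:double}
Z(M)^2\ \ge\ Z\left(\frac12\begin{pmatrix}M_++M_-&M_+-M_-\\M_+-M_-&M_++M_-\end{pmatrix}\right).
\end{equation}
Let $(X^+,Y^+)$ and $(X^-,Y^-)$ be independent copies of the system for $M$. Their normalized sum and difference are again independent copies. So $Z(M)^2$ is the normalized expectation of
\[
\prod_if\big(r(X_i^++X_i^-)\big)f\big(r(X_i^+-X_i^-)\big)\ \prod_jg\big(r(Y_j^++Y_j^-)\big)g\big(r(Y_j^+-Y_j^-)\big).
\]
For each $i$ or $j$, the product of the two corresponding factors is log-concave, and it is even in the plus and minus variables separately.

Condition on the plus variables. By the GCI, the expectation does not increase if we make the $Y_j^-$ of the first class independent of all the other minus variables. This replaces $M$ by $M_-$ in the minus system. Next condition on the minus variables, and replace $M$ by $M_+$ in the plus system in the same way. The vectors $r(X^+\pm X^-)$ and $r(Y^+\pm Y^-)$ now have the cross-correlations shown in \eqref{eq:double}. This proves the claim.

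Let $z_N:=Z\big(\frac\rho{2N}(H_N\ H_N)\big)$. Apply \eqref{eq:double} to $M=M_+=(\rho)$ and delete one row. This gives $z_1\le q(\rho)^2\le e^{2\Lambda}$. Next apply \eqref{eq:double} to $M=\frac\rho{2N}(H_N\ H_N)$, with the two blocks as the two classes. The resulting matrix is
\[
\frac\rho{4N}\begin{pmatrix}H_N&H_N&H_N&-H_N\\H_N&-H_N&H_N&H_N\end{pmatrix}.
\]
Changing the sign of the last block of columns turns it into $\frac\rho{4N}(H_{2N}\ H_{2N})$. Thus $z_{2N}\le z_N^2$, and by induction $z_N\le e^{2N\Lambda}$. Finally, delete the second block of columns.
\end{proof}

\subsection{Decoupling the Replicas}\label{sec:decouple}

Let $\eps_0\le1/2$ be a sufficiently small universal constant, and then let $\ell_0$ be a sufficiently large one. Fix $\ell\ge\ell_0$ with $pp'\ge e^{-\ell}$, and set
\[
\delta:=\frac{c_0}{10\ell}\le\delta_0,\qquad t_0:=\sqrt{\eps_0/\ell}.
\]
Let $N=2^k$ with $2\le N\le\ell$. We index the replicas by $\mathbb F_2^k$, so that $H_N$ has entries $(-1)^{i\cdot j}$. For a family $s=(s_i)$ of vectors in $\R^n$, put
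\[
s^{(j)}:=\frac1{\sqrt N}\sum_i(-1)^{i\cdot j}s_i .
\]
This is an orthogonal change of coordinates. With all $s_i,\zeta_i$ independent standard Gaussian vectors, define
\[
\cZ\big((t_j)_j\big):=\E\Big[\prod_if\big(r(s_i+\zeta_i)\big)\prod_j\U_{t_j}g(s^{(j)})\Big].
\]
Then
\begin{equation}\label{eq:ZZ}
\cZ(t,\dots,t)=(pp')^N\,Z\big(tH_N/\sqrt{2N}\big).
\end{equation}
Write $\cZ(\tau;t)$ for the value of $\cZ$ when the coordinate $j=0$ equals $\tau$ and all the others equal $t$. Put
\[
R_t(\tau):=\frac{\cZ(\tau;t)}{\cZ(0;t)},\qquad y(\tau):=N\Big(q\big(\tau/\sqrt{2N}\big)-1\Big).
\]
The quantity $R_t(\tau)$ measures the correlation of one copy of $g$ with the rest of the system. The next proposition compares it with the contribution $y(\tau)$ of $N$ isolated pairs.

\begin{proposition}\label{prop:decouple}
For $0\le\tau\le t\le t_0$,
\[
\tfrac18y'(\tau)-e^{-8\ell}\le R_t'(\tau)\le8y'(\tau)+e^{-8\ell}.
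\]
\end{proposition}

\begin{proof}
Write $a\approx b$ if each of $a,b$ is at most twice the other plus $C\ell^3e^{-9\ell}$. We apply Theorem~\ref{thm:harnack} three times. Each time we will have $\E[m]\ge(pp')^N$, so the additive error is at most $2\ell^2e^{-10\ell}$. We will then multiply by a factor of at most $\sqrt{2N}/(pp')\le\sqrt{2\ell}\,e^\ell$. Hence each application yields a relation $\approx$.

\medskip\noindent\emph{(a) Replacing the other copies of $g$ by a Gaussian weight.}
Let $v:=-\log\U_tg$. Take $G=g$ and
\begin{align*}
A(s,\xi)&:=\prod_{j\ne0}e^{-v(s^{(j)})}\cdot\E_\zeta\Big[\prod_if\big(r(s_i+\zeta_i)\big)\ \Big|\ \zeta^{(0)}=\xi\Big],\\
m(s)&:=\E_\xi[A(s,\xi)]=\prod_{j\ne0}e^{-v(s^{(j)})}\prod_if^\circ(s_i).
\end{align*}
Exchanging $s^{(0)}$ and $\zeta^{(0)}$ preserves the Gaussian measure and every $s_i+\zeta_i$. Therefore $\cZ(\tau;t)=\E[A(s,\xi)\U_\tau g(\xi)]$, and so $R_t'(\tau)=I(0)/p'$. By the GCI, $\E[m]\ge p^N(p')^{N-1}$.

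The measure $\omega\propto m\,d\gamma$ is invariant when the indices $i$ are permuted by an element of $GL_k(\mathbb F_2)$. These maps permute the $s^{(j)}$ with $j\ne0$ transitively, so all these vectors have the same law under $\omega$. For $j\neq0$, Jensen's inequality gives
\[
(N-1)\,\E_\omega[v(s^{(j)})]\le\log\E_\omega\Big[\prod_{j'\ne0}e^{v(s^{(j')})}\Big]=\log\frac{p^N}{\E[m]}\le(N-1)\ell .
\]
Let $D:=\E_\omega[\nabla^2v(s^{(j)})]$, which is the same matrix for all $j\ne0$. By Lemma~\ref{lem:smooth} and the Poincar\'e inequality applied to each entry,
\begin{equation}\label{eq:D}
0\preceq D\preceq2t^2I,\qquad|D|^2\le32t^4\ell,\qquad\E_\omega\big|\nabla^2v(s^{(j)})-D\big|^2\le512t^6\ell .
\end{equation}

Put $Q(x):=\frac12\la x,Dx\ra$ and
\[
u(s):=\sum_{j\ne0}v(s^{(j)})-\sum_jQ(s^{(j)}).
\]
In the coordinates $s^{(j)}$, the Hessian of $u$ is block diagonal. Its blocks are $-D$ for $j=0$ and $\nabla^2v(s^{(j)})-D$ otherwise. So $\|\nabla^2u\|_{\mathrm{op}}\le2t^2\le\delta$. By \eqref{eq:evenP}, \eqref{eq:D} and $N\le\ell$,
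\[
\E_\omega|\nabla u|^2\le512Nt^6\ell+32t^4\ell\le C\eps_0^2/\ell\le\delta .
\]
Thus $u$ is $\delta$-flat for $\omega$.

By orthogonality, $\sum_jQ(s^{(j)})=\sum_iQ(s_i)$. Multiplication by $e^u$ therefore replaces the weight $\prod_{j\neq0}e^{-v(s^{(j)})}$ by a product over $i$. Define
\[
\bar f(x):=\frac{\E_z\big[e^{-Q(z)}f(r(z+x))\big]}{\E_z[e^{-Q(z)}]},\qquad\bar p:=\E[\bar f].
\]
Then $\bar f\in\LC$, and $\bar p\ge p$ by the GCI. We have $I(u)/p'=S'(\tau)$, where
\[
S(\tau):=\frac1{\bar p^{\,N}p'}\,\E\Big[\prod_i\bar f(\zeta_i)\cdot\U_\tau g(\zeta^{(0)})\Big].
\]
Theorem~\ref{thm:harnack} gives $R_t'(\tau)\approx S'(\tau)$.

\medskip\noindent\emph{(b) Removing all but one copy of $\bar f$.}
The expectation defining $S(\tau)$ equals $\E[g(Y)\prod_i\bar f(\zeta_i)]$, where $Y$ is $(\tau/\sqrt N)$-correlated with each $\zeta_i$. It is a smooth symmetric function of these $N$ correlations. So its derivative in $\tau$ is $\sqrt N$ times its partial derivative in the correlation between $Y$ and $\zeta_0$.

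Put $\theta:=\tau\sqrt{2/N}$ and $\lambda:=\theta\sqrt{N-1}\le\sqrt2\,\tau$. Realize the system using independent pairs: a $\theta$-correlated pair $(\zeta_0,\xi)$, and a $\lambda$-correlated pair $(\zeta_i,z_i)$ for each $i\ne0$. Set
\[
s:=\frac1{\sqrt{N-1}}\sum_{i\ne0}z_i\in\R^n,\qquad Y:=r(s+\xi).
\]
We now use Theorem~\ref{thm:harnack} at the parameter $\theta$, with $\lambda$ held fixed, and with
\[
m(s):=\E\Big[\prod_{i\ne0}\bar f(\zeta_i)\ \Big|\ s\Big],\qquad A(s,\xi):=m(s)\,g(r(s+\xi)),\qquad G:=\bar f .
\]
Here $\E[m]=\bar p^{\,N-1}$. The correlation between $Y$ and $\zeta_0$ is $r\theta$, so $S'(\tau)=\sqrt{2N}\,I(0)/(\bar pp')$.

We check that $u:=-\log m$ is $\delta$-flat for $\omega\propto m\,d\gamma$. Let $m_0\in\LC$ be the conditional expectation of $\prod_{i\neq0}\bar f(\zeta_i)$ given $(N-1)^{-1/2}\sum_{i\ne0}\zeta_i$. Then $m=\U_\lambda m_0$, and Lemma~\ref{lem:smooth} gives $\|\nabla^2u\|_{\mathrm{op}}\le2\lambda^2\le\delta$.

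For the gradient we use Stam's argument for Fisher information \cite{Sta}. Let $w:=-\log\U_\lambda\bar f$, and let $\omega_1$ be the probability measure $e^{-w}d\gamma/\bar p$. We have $m(s)=\E[\prod_{i\ne0}e^{-w(z_i)}\mid s]$. Now let the $z_i$ be independent with law $\omega_1$. Then $s$ has law $\omega$, and differentiating the last formula shows that
\[
\nabla u(s)=\E\Big[\frac1{\sqrt{N-1}}\sum_{i\ne0}\nabla w(z_i)\ \Big|\ s\Big].
\]
The summands are independent and have mean zero. Also $\E_{\omega_1}[w]\le\log(1/\bar p)\le\ell$ by Jensen's inequality. By \eqref{eq:evenP} and Lemma~\ref{lem:smooth},
\[
\E_\omega|\nabla u|^2\le\E_{\omega_1}|\nabla w|^2\le32\lambda^4\,\E_{\omega_1}[w]\le C\eps_0^2/\ell\le\delta .
\]
Since $e^um=1$, we have $I(u)=\partial_\theta\la\bar f,\U_\theta g^\circ\ra$. Theorem~\ref{thm:harnack} gives
\[
S'(\tau)\approx\frac{\sqrt{2N}}{\bar pp'}\,\partial_\theta\la\bar f,\U_\theta g^\circ\ra .
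\]

\medskip\noindent\emph{(c) Removing the Gaussian weight.}
Use Theorem~\ref{thm:harnack} once more at the parameter $\theta$, with
\[
A(s,\xi):=f(r(s+\xi)),\qquad m:=f^\circ,\qquad G:=g^\circ,\qquad u:=-Q .
\]
By \eqref{eq:evenP} and \eqref{eq:D}, $u$ is $\delta$-flat. Here
\[
I(u)=\frac{\partial_\theta\la\bar f,\U_\theta g^\circ\ra}{\bar p},\qquad I(0)=\frac{\partial_\theta\la f^\circ,\U_\theta g^\circ\ra}{p}=\frac{p'}2\,q'(\theta/2).
\]
Therefore
\[
\frac{\sqrt{2N}}{\bar pp'}\,\partial_\theta\la\bar f,\U_\theta g^\circ\ra\approx\sqrt{N/2}\;q'\big(\tau/\sqrt{2N}\big)=y'(\tau).
\]
Chaining the three comparisons proves the proposition, because $C\ell^3e^{-9\ell}\le e^{-8\ell}$ for $\ell\ge\ell_0$.
\end{proof}

Combining the two propositions gives the growth estimate required by Lemma~\ref{lem:extremal}.

\begin{corollary}\label{cor:growth}
If $\ell\ge\ell_0$, $pp'\ge e^{-\ell}$ and $\Lambda\le1$, then for all $x\in[-1,1]$,
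\[
0\le q(x)-1\le C\,\frac{\Lambda+e^{-8\ell}}{\ell}\,(1+\ell^2x^2).
\]
\end{corollary}

\begin{proof}
Let $N=2^k\in[2,\ell]$ and $b\in\mathbb F_2^k$. Multiplying $s_i$ and $\zeta_i$ by $(-1)^{i\cdot b}$ preserves $\prod_if(r(s_i+\zeta_i))$ and sends $s^{(j)}$ to $s^{(j+b)}$. So the $N$ partial derivatives of $\cZ$ at $(t,\dots,t)$ are equal, and
\[
\frac{d}{dt}\log\cZ(t,\dots,t)=N\,\frac{R_t'(t)}{R_t(t)},
\]
where the prime is the derivative in $\tau$.

We have $R_t(t)\ge1$ by the GCI. Integrating the upper bound of Proposition~\ref{prop:decouple} over $\tau\in[0,t]$ gives $R_t(t)\le2+8y(t)$. Since $y'\ge0$, the lower bound now yields
\[
\frac1N\frac d{dt}\log\cZ(t,\dots,t)\ge\frac{y'(t)}{8(2+8y(t))}-e^{-8\ell}.
\]
Integrate over $[0,t_0]$. By \eqref{eq:ZZ} and Proposition~\ref{prop:replica} with $\rho=t_0\sqrt{2N}\le1$,
\[
2\Lambda\ge\frac1N\log Z\Big(\frac{t_0H_N}{\sqrt{2N}}\Big)\ge\frac1{64}\log\big(1+4y(t_0)\big)-e^{-8\ell}.
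\]
As $\Lambda\le1$, it follows that $y(t_0)\le C(\Lambda+e^{-8\ell})$. In other words,
\begin{equation}\label{eq:scale}
q(\beta_N)-1\le C\,\frac{\Lambda+e^{-8\ell}}N,\qquad\text{where }\beta_N^2:=\frac{\eps_0}{2\ell N}.
\end{equation}

Since $q$ is even, we may take $x\in[0,1]$. If $x>\beta_2$, then $\ell x^2>\eps_0/4$, and it suffices to note that $q(x)-1\le e^\Lambda-1\le2\Lambda$. Otherwise, let $N\in[2,\ell]$ be the largest power of two with $\beta_N\ge x$. Either $2N>\ell$ or $\beta_{2N}<x$, so $1/N\le2/\ell+4\ell x^2/\eps_0$. Now use $q(x)\le q(\beta_N)$ and \eqref{eq:scale}.
\end{proof}

\subsection{The Optimal Quantitative GCI}\label{sec:gci}

\begin{theorem}\label{thm:lc}
For all $f,g\in\LC$ on $\R^n$,
\[
\Cov(f,g)\ \ge\ \E[f]\E[g]\,\log\frac{\E[fg]}{\E[f]\E[g]}\ \ge\ \tfrac1C\,\Psi\big(W_2(f,g)\big).
\]
\end{theorem}

\begin{proof}
The first inequality is $e^\Lambda-1\ge\Lambda$. For the second, let $a:=W_2(f,g)$. We may assume that $a>0$. By Cauchy--Schwarz,
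\[
a\le\sum_k|\la f^{=k},g^{=k}\ra|\le\|f\|_2\|g\|_2\le\sqrt{pp'}\le1 .
\]
Choose $\ell:=\ell_0+2\log(1/a)$. Then $pp'\ge a^2\ge e^{-\ell}$, and the absolute values of the coefficients of $q-1$ sum to at most $(pp')^{-1/2}\le e^\ell$. Since $\ell\le C\log(e/a)$, it suffices to show that
\begin{equation}\label{eq:goal}
a/(pp')\le C\ell\Lambda .
\end{equation}

If $\Lambda>1$, the last part of Lemma~\ref{lem:smooth} gives $a/(pp')\le4\sqrt{\log(1/p)\log(1/p')}\le2\ell$, and \eqref{eq:goal} follows.

If $\Lambda\le1$, Corollary~\ref{cor:growth} lets us apply Lemma~\ref{lem:extremal} to $q-1$ with $B=C(\Lambda+e^{-8\ell})/\ell\ge e^{-9\ell}$. We obtain
\[
a/(pp')\le C\ell\,(\Lambda+e^{-8\ell}).
\]
The left side is at least $e^{-\ell}$. For $\ell_0$ large, the term $C\ell e^{-8\ell}$ is thus at most half of the left side, and \eqref{eq:goal} follows again.
\end{proof}

The indicator of a symmetric convex set of positive measure belongs to $\LC$, and null sets are trivial. So this proves Theorem~\ref{thm:main} for sets.

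\subsection{Extension to Quasiconcave and Convex Functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s,t\in\R$ let $K_s:=\{f>s\}$ and $L_t:=\{g>t\}$. These are symmetric convex sets. With $f_s:=\mathbf 1_{K_s}-\mathbf 1_{s<0}$ we have $f=\int f_s\,ds$ and $|f|=\int|f_s|\,ds$, and similarly for $g$. Put $a_{s,t}:=W_2(K_s,L_t)\ge0$. By Fubini's theorem,
\[
\Cov(f,g)=\iint\Cov(K_s,L_t)\,ds\,dt,\qquad a:=W_2(f,g)=\iint a_{s,t}\,ds\,dt .
\]
Thus $a\ge0$ and $\Cov(f,g)\ge0$, and $a\le1$ by Cauchy--Schwarz. Assume that $a>0$.

Since $|f_s|\le\mathbf 1_{\{|f|\ge|s|\}}$, Chebyshev's inequality gives $\|f_s\|_{4/3}\le\vartheta(s):=\min\{1,|s|^{-3/2}\}$. Gaussian hypercontractivity \cite{OD} gives $\|h^{=2}\|_2\le3\|h\|_{4/3}$ for every $h$. Hence $a_{s,t}\le9\vartheta(s)\vartheta(t)$.

Let $\eta:=(a/1800)^6$. Since $\int\vartheta^{5/6}=10$,
\[
\iint_{a_{s,t}\le\eta}a_{s,t}\,ds\,dt\le\eta^{1/6}\iint\big(9\vartheta(s)\vartheta(t)\big)^{5/6}ds\,dt\le900\,\eta^{1/6}=\frac a2 .
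\]
Applying Theorem~\ref{thm:lc} to the remaining pairs $(s,t)$ gives
\[
\Cov(f,g)\ge\frac1C\iint_{a_{s,t}>\eta}\frac{a_{s,t}}{\log(e/\eta)}\,ds\,dt\ge\frac{a}{2C\log(e/\eta)}.
\]
Finally, $\log(e/\eta)=O(\log(e/a))$.
\end{proof}

\subsection{On the Tightness of Theorem~\ref{thm:main}}\label{sec:tight}

Let $\varphi$ be the standard Gaussian density on $\R$. Take $K=[-1,1]$ and $L=[-t,t]$ with $t\ge1$. The degree-2 Hermite coefficient of $L$ is $-\sqrt2\,t\varphi(t)$. So $a=W_2(K,L)=2\varphi(1)\,t\varphi(t)$ and $\log(e/a)=\Theta(t^2)$. Since $K\subseteq L$,
\[
\Cov(K,L)=\gamma(K)\big(1-\gamma(L)\big)=\Theta\big(\varphi(t)/t\big)=\Theta(\Psi(a)).
\]
As $t$ varies, $a$ takes every sufficiently small positive value. The order of $\Psi$ at $0$ therefore cannot be improved. High-dimensional examples of the same order, made of concentric balls, appear in \cite{DNS}.

\section{An Optimal Correlation Inequality for Arbitrary Product Domains}\label{sec:product}

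In this section, expectations and norms refer to a product measure $\pi=\pi_1\otimes\dots\otimes\pi_n$. Let $\T_\rho$ be the noise operator that independently keeps each coordinate with probability $\rho$ and otherwise resamples it. In terms of the Efron--Stein decomposition, $\T_\rho f=\sum_S\rho^{|S|}f^{=S}$ \cite{OD}.

\subsection{Reverse Hypercontractivity}

Reverse hypercontractive inequalities that are uniform over all product spaces are due to Mossel, Oleszkiewicz and Sen \cite{MOS}. We need an exponent that is linear in $\rho$, and we include a short proof of this form.

\begin{lemma}\label{lem:reverse}
If $F,G\ge0$ are nonzero functions in $L^2(\pi)$ and $0\le\rho\le1/16$, then
\[
\la F,\T_\rho G\ra\ge\|F\|_1\|G\|_1\left(\frac{\|F\|_1\|G\|_1}{\|F\|_2\|G\|_2}\right)^{8\rho}.
\]
\end{lemma}

\begin{proof}
Let $1/b=1+4\rho$. H\"older's inequality gives $\|F\|_b\ge\|F\|_1^{1+8\rho}\|F\|_2^{-8\rho}$. So it suffices to show that $\la F,\T_\rho G\ra\ge\|F\|_b\|G\|_b$. This inequality tensorizes: condition on the first coordinate of both arguments, use induction, and apply the one-coordinate case to the conditional $b$-norms. We may thus assume that $n=1$ and $\E[F]=\E[G]=1$.

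Put $d_F:=\E[(\sqrt F-1)^2]=2-2\E[\sqrt F]$, define $d_G$ in the same way, and let $d:=d_F+d_G\le4$. Then
\[
\E[FG]\ge2\E[\sqrt{FG}]-1=1-\E[(\sqrt F-\sqrt G)^2]\ge1-2d .
\]
Since $2\rho d\le1/2$, we get $\la F,\T_\rho G\ra=1-\rho+\rho\,\E[FG]\ge1-2\rho d\ge e^{-4\rho d}$. On the other hand, H\"older's inequality gives $\|F\|_b\le\|F\|_{1/2}^{4\rho}=(1-d_F/2)^{8\rho}\le e^{-4\rho d_F}$, and likewise for $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}

We bound the derivative of $q(\rho):=\la f,\T_\rho g\ra$ from below. The use of reverse hypercontractivity in correlation inequalities follows Keller, Mossel and Sen \cite{KMS}.

\begin{proof}
For a triple $k=(i,x,x')$, let $f_k$ be the restriction of $f$ with coordinate $i$ set to $\max\{x,x'\}$, minus its restriction with coordinate $i$ set to $\min\{x,x'\}$. This is a non-negative function of the other coordinates. Define $g_k$ in the same way. Let $\nu$ be the measure on triples whose restriction to index $i$ is $\frac12\pi_i\otimes\pi_i$. The Efron--Stein expansion gives
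\begin{equation}\label{eq:ES}
q'(\rho)=\sum_{S\neq\emptyset}|S|\rho^{|S|-1}\la f^{=S},g^{=S}\ra=\int\la f_k,\T_\rho g_k\ra\,d\nu(k)\ge0 .
\end{equation}
In particular $a:=W_1(f,g)=q'(0)\ge0$, and $a\le1$ by Cauchy--Schwarz. Assume that $a>0$.

Let $F_k:=\T_{1/2}f_k$ and $G_k:=\T_{1/2}g_k$. Put $\alpha_k:=\|F_k\|_1\|G_k\|_1$ and $\beta_k:=\|F_k\|_2\|G_k\|_2$. By \eqref{eq:ES} at $\rho=0$, we have $\int\alpha_k\,d\nu=a$. By \eqref{eq:ES} for the pair $(f,f)$ at $\rho=1/4$,
\[
\int\|F_k\|_2^2\,d\nu=\sum_S|S|\,4^{1-|S|}\|f^{=S}\|_2^2\le1 .
\]
The same holds for $g$, so $\int\beta_k\,d\nu\le1$. For $\rho\le1/16$, Lemma~\ref{lem:reverse} and H\"older's inequality give
\[
q'(\rho/4)=\int\la F_k,\T_\rho G_k\ra\,d\nu\ge\int_{\alpha_k>0}\alpha_k^{1+8\rho}\beta_k^{-8\rho}\,d\nu\ge a^{1+8\rho}.
\]
Hence $q'(\rho)\ge e^{-1/2}a$ whenever $0\le\rho\le1/(64\log(e/a))$. Since $q'\ge0$ on $[0,1]$, we conclude that $\Cov(f,g)=q(1)-q(0)\ge\Psi(a)/(64\sqrt e)\ge\Psi(a)/106$.
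\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:smooth} and~\ref{lem:deriv}}\label{app:smooth}

Both proofs use the standard level-1 inequality: for $F:\R^n\to[0,1]$,
\begin{equation}\label{eq:level1}
\big|\E_z[F(z)z]\big|\le\E[F]\sqrt{2\log(1/\E[F])}.
\end{equation}
To see it, let $\mu$ be the mean of the probability measure proportional to $F\,d\gamma$. Jensen's inequality gives $|\mu|^2\le\log\big(\E[Fe^{\la\mu,z\ra}]/\E[F]\big)\le|\mu|^2/2+\log(1/\E[F])$.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $V(x):=-\log\E_z[G(x+z)]$. We show that
\begin{equation}\label{eq:V}
0\preceq\nabla^2V\preceq I,\qquad|\nabla^2V|^2\le8V,\qquad|\nabla^3V|^2\le64V .
\end{equation}
The bounds on $v$ follow by applying \eqref{eq:V} to $G(\sqrt{1-t^2}\,\cdot)$ and scaling the argument by $t/\sqrt{1-t^2}\le\sqrt2\,t$.

The function $V$ is convex by Pr\'ekopa's theorem. Also $I-\nabla^2V(x)$ is the covariance matrix of the probability measure proportional to $G(x+z)\,d\gamma(z)$. This proves the first part of \eqref{eq:V}.

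Let $V_1(x):=-\log\E_z[G(x+rz)]$. Gaussian integration by parts and \eqref{eq:level1} give $|\nabla V_1|^2\le4V_1$. Fix $x$, and let $Y$ have density proportional to $e^{-V_1(y)-|y-x|^2}$. Put $\bar Y:=Y-\E[Y]$. Since $e^{-V(x)}=\E_z[e^{-V_1(x+rz)}]$, we have $\E[e^{V_1(Y)}]=e^{V(x)}$. By Jensen's inequality,
\[
\E|\nabla V_1(Y)|^2\le4\,\E[V_1(Y)]\le4V(x).
\]
Differentiating in $x$ gives $\nabla V(x)=\E[\nabla V_1(Y)]$, and then
\[
\nabla^2V(x)=2\,\E[\nabla V_1(Y)\otimes\bar Y],\qquad\nabla^3V(x)=4\,\E\big[\nabla V_1(Y)\otimes(\bar Y^{\otimes2}-\E[\bar Y^{\otimes2}])\big].
\]
By Fact~\ref{fact:conc} after a shift and a scaling, $Y$ satisfies the Poincar\'e inequality with constant $1/2$. Hence $\Var\la w,Y\ra\le|w|^2/2$ for vectors $w$, and $\Var\la\bar Y,T\bar Y\ra\le2\,\E|T\bar Y|^2\le|T|^2$ for symmetric matrices $T$. By duality and Cauchy--Schwarz, every scalar $\phi\in L^2$ satisfies
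\[
\big|\E[\phi\bar Y]\big|^2\le\tfrac12\E[\phi^2],\qquad\big|\E\big[\phi\,(\bar Y^{\otimes2}-\E[\bar Y^{\otimes2}])\big]\big|^2\le\E[\phi^2].
\]
Summing over the coordinates $\phi=\partial_iV_1(Y)$ proves the rest of \eqref{eq:V}.

Finally, $G$ is even, so $\E[G(z)(zz^{\top}-I)]=-\E[G]\,\nabla^2V(0)$. Therefore
\[
\|G^{=2}\|_2^2=\tfrac12\E[G]^2\,|\nabla^2V(0)|^2\le4\,\E[G]^2\log(1/\E[G]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deriv}]
We have $\la F,\U_\tau G\ra=\la F^\circ,\U_{2\tau}G^\circ\ra$. The Hermite expansion then gives
\[
\partial_\tau\la F,\U_\tau G\ra=2\sum_i\la\partial_iF^\circ,\U_{2\tau}\partial_iG^\circ\ra .
\]
Since $\nabla F^\circ(x)=\E_z[F(r(x+z))z]$, inequality \eqref{eq:level1} gives $|\nabla F^\circ|\le F^\circ\sqrt{2\log(1/F^\circ)}$. The same bound for $G$ shows that $|\nabla G^\circ|\le1$. The function $x\sqrt{\log(1/x)}$ is concave on $[0,1]$, being the geometric mean of $x$ and $x\log(1/x)$. By Jensen's inequality, the derivative is at most $2\,\E[F]\sqrt{2\log(1/\E[F])}$ in absolute value.
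\end{proof}

\section{Proof of Claim~\ref{claim:abstract}}\label{app:abstract}

Let $P_k$ be the Legendre polynomials, and put
\[
b(x):=\frac1{(d+1)^2}\sum_{k=0}^d(2k+1)P_k(1-2x).
\]
Then $b(0)=1$, and orthogonality gives $\int_0^1b^2=(d+1)^{-2}$. The absolute values of the coefficients of $P_k(1-2x)$ sum to $P_k(3)\le6^k$, so those of $b^2$ sum to at most $36^d$. Write $36^{-d}\int_0^\rho b^2=\sum_{k\ge1}c_k\rho^k$. Then $c_1=36^{-d}$ and $\sum_k|c_k|\le1$.

With $h_k$ the normalized Hermite polynomials, take
\[
f:=\sum_k\sqrt{|c_k|}\,h_k,\qquad g:=\sum_k\operatorname{sign}(c_k)\sqrt{|c_k|}\,h_k .
\]
Then $\la f,\U_\rho f\ra=\la g,\U_\rho g\ra=\sum_k|c_k|\rho^k$ and $\la f,\U_\rho g\ra=36^{-d}\int_0^\rho b^2$. All the assertions of the claim follow.\qed

\end{document}
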